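\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\calS}{\mathcal S}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A Sylow reduction for Cayley digraphs on abelian groups of odd order and the Kov\'acs--Muzychuk conjecture}
\author{Claude}
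\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central question about isomorphisms of Cayley digraphs is how they behave under direct products of groups of coprime orders. Kov\'acs and Muzychuk conjectured that such a product of DCI-groups is a DCI-group. We prove this conjecture for all groups with no prime divisor below an absolute constant, whatever the ranks of their Sylow subgroups. We first show that, on an abelian group of order $p^n$ with $p$ odd and $n\le\max\{2,p^{1/14}\}$, a local isomorphism of triangular form can be replaced by an isomorphism. We deduce that, if every Sylow subgroup of an abelian group of odd order satisfies this bound, then isomorphic colored Cayley digraphs on the group are isomorphic under a product of permutations of its Sylow subgroups. No hypothesis on block systems or on congruences between the primes is needed. The bound on $n$ cannot be raised to $p+1$.
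\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $S\subseteq G$. In the Cayley digraph $\Cay(G,S)$ there is an arc from $x\in G$ to $y\in G$ when $x^{-1}y\in S$. A \emph{colored Cayley digraph} is a finite family $(\Cay(G,S_c))_c$, and its isomorphisms are required to preserve each color $c$. The group $G$ is a \emph{DCI-group} if any two isomorphic Cayley digraphs on $G$ are isomorphic under an element of $\Aut(G)$.

Abelian groups will be written additively. For such a group $G$, we write $L_g$ for the translation by $g$, $G_L$ for the group of translations, $G_p$ for the Sylow $p$-subgroup and $G_{p'}$ for its complement. As in~\cite{WQYG}, an isomorphism that lies in $\prod_p\Sym(G_p)$ is a \emph{Sylow coordinate isomorphism}. We say that $G$ \emph{admits Sylow reduction} if any two isomorphic colored Cayley digraphs on $G$ are related by one.

Muzychuk~\cite{Mu04} proved that cyclic groups admit Sylow reduction, as part of his solution of the isomorphism problem for circulants. Dobson~\cite{Do18} obtained a reduction for noncyclic abelian groups under arithmetic conditions, among them that $p\nmid q-1$ for all prime divisors $p,q$ of $|G|$, and he asked about groups of cube-free order. Wu, Qin, Yu and Gao~\cite{WQYG} answered his question. They showed that, in cube-free order, an isomorphism $f$ can be replaced by a Sylow coordinate isomorphism provided that $\langle G_L,f^{-1}G_Lf\rangle$ has a chain of block systems with prime steps.

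The main motivation for these reductions is the classification of DCI-groups. A DCI-group of odd order is a direct product of elementary abelian groups; see P\'alfy~\cite{Pa}. Feng and Kov\'acs~\cite{FK} proved that $C_p^5$ is a DCI-group, and Somlai~\cite{So} proved that $C_p^{2p+3}$ is not. To pass from $p$-groups to all groups of odd order one needs an answer to the following problem, which Kov\'acs and Muzychuk conjectured to be affirmative.

\begin{problem}[Kov\'acs and Muzychuk~\cite{KM}; see also {\cite[Conjecture~43]{Do18}}]\label{prob}
Is the direct product of two DCI-groups of coprime orders a DCI-group?
\end{problem}

Apart from Dobson's results, the known abelian cases include $C_p^4\times C_q$~\cite{KR}, and $C_p^2\times C_q^2$ and $C_p^2\times C_m$ with $m$ square-free~\cite{KMPRS}. Some nonabelian cases are treated in~\cite{DM}.

We prove the conjecture for all groups without small prime divisors. The proof rests on the following notion. For a map $f$ between abelian groups, put
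\[
f_{[x]}(u)=\Delta_uf(x)=f(x+u)-f(x).
\]
Let $H$ be an abelian $p$-group, and let $\calS,\calS'$ be families of subsets of $H$ that are closed under multiplication by the integers $t$ prime to $p$. We call $\tau\in\Sym(H)$ a \emph{local isomorphism} from $\calS$ to $\calS'$ if every $\tau_{[x]}$ maps $\calS$ onto $\calS'$ and satisfies $\tau_{[x]}(tS)=t\,\tau_{[x]}(S)$ for all such $t$ and all $S\in\calS$. The set $\tau_{[x]}(S)$ may vary with $x$. It is independent of $x$ exactly when $\tau$ maps $\Cay(H,S)$ onto a Cayley digraph. Our first theorem removes this variation.

\begin{theorem}\label{local}
Let $H$ be an abelian group of order $p^n$, where $p$ is an odd prime and $n\le\max\{2,p^{1/14}\}$. Let $\tau$ be a local isomorphism from $\calS$ to $\calS'$ such that $\tau(0)=0$ and $\langle H_L,\tau^{-1}H_L\tau\rangle$ is a $p$-group. Then some $\rho\in\Sym(H)$ is an isomorphism from $\Cay(H,S)$ to $\Cay(H,\tau(S))$ for all $S\in\calS$ simultaneously.
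\end{theorem}

We shall see that, on any abelian group of odd order, a suitably chosen isomorphism restricts to a local isomorphism on each Sylow subgroup. This leads to the Sylow reduction.

\begin{theorem}\label{main}
Let $G$ be an abelian group of odd order $\prod_pp^{n_p}$. If $n_p\le\max\{2,p^{1/14}\}$ for every $p$, then $G$ admits Sylow reduction.
\end{theorem}

For large $p$, the range of Theorem~\ref{main} contains every $n$ for which $C_p^n$ is a DCI-group. So we can settle Problem~\ref{prob} without knowing which elementary abelian groups are DCI-groups.

\begin{theorem}\label{dci}
Let $G$ be a group of odd order such that $p^3\nmid|G|$ for every prime $p<2^{140}$. Then $G$ is a DCI-group if and only if it is the direct product of its Sylow subgroups and each of them is a DCI-group.
\end{theorem}

The last theorem shows that a bound polynomial in $p$ is the right kind of hypothesis in Theorem~\ref{main}.

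\begin{theorem}\label{sharp}
For every prime $p$ there is an odd square-free integer $m$, prime to $p$, such that $C_p^{p+1}\times C_m$ does not admit Sylow reduction.
\end{theorem}

\begin{remark}
By Theorem~\ref{dci}, Problem~\ref{prob} has an affirmative answer whenever the order of the product is odd and is not divisible by the cube of a prime below $2^{140}$. We have not optimized the constants. The classification of finite simple groups is used only in Lemma~\ref{solvable}.
\end{remark}

Section~\ref{sec:pre} fixes notation and recalls the results we use. Theorems~\ref{local} and~\ref{main} are proved in Sections~\ref{sec:local} and~\ref{sec:main}, and Theorems~\ref{dci} and~\ref{sharp} in Section~\ref{sec:dci}. We close with the questions that remain.

\section{Preliminaries}\label{sec:pre}

All groups are finite, and maps are composed from right to left. The stabilizer of $0$ in a permutation group $K$ is $K_0$. The \emph{$2$-closure} of $K$ is the largest group with the same orbits on ordered pairs, and $K$ is \emph{$2$-closed} if it equals its $2$-closure. For a subset $S$ of an abelian group, $\rad(S)=\{v:S+v=S\}$. We use the Feit--Thompson theorem without comment.

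\begin{lemma}[Wielandt~\cite{Wi}]\label{blocks}
Let $G$ be abelian and let $G_L\le K\le\Sym(G)$.
\begin{enumerate}
\item $G_L$ is its own centralizer in $\Sym(G)$.
\item The block systems of $K$ are the coset partitions of the $K_0$-invariant subgroups of $G$. Every $K_0$-invariant subset generates such a subgroup.
\item $|K|$ is even if and only if some element of $K$ interchanges two points. Hence, if $|K|$ is odd, then so is the order of its $2$-closure.
\end{enumerate}
\end{lemma}

We call the subgroups in (ii) \emph{blocks}. Part (ii) applies to every regular abelian subgroup of $K$. Thus, if $f\colon G\to G'$ is a bijection onto an abelian group with $f(0)=0$ and $f^{-1}G'_Lf\le K$, then $f$ maps the cosets of a block $B$ onto the cosets of a subgroup $f(B)$.

\begin{lemma}[Schur's multiplier theorem; see {\cite[\S23]{Wi}}]\label{schur}
Let $G$ be abelian and let $m$ be prime to $|G|$. An isomorphism from $\Cay(G,S)$ to $\Cay(G,S')$ is also an isomorphism from $\Cay(G,mS)$ to $\Cay(G,mS')$. Consequently, multiplication by $m$ normalizes every $2$-closed group containing $G_L$.
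\end{lemma}

Indeed, for prime $m$ the adjacency matrix of $\Cay(G,mS)$ is congruent modulo $m$ to the $m$-th power of that of $\Cay(G,S)$.

\begin{lemma}[Hall; see {\cite[\S I.4]{DH}}]\label{hall}
A solvable group has a Sylow basis, that is, a family of pairwise permutable Sylow subgroups, one for each prime. Any two Sylow bases are conjugate. Every Sylow basis of a subgroup is obtained by intersecting the subgroup with a Sylow basis of the group.
\end{lemma}

\begin{lemma}[Li~{\cite[Theorem~1.1]{Li}}]\label{li}
Let $\Pi$ be a primitive group of odd degree with nonabelian socle and with a regular abelian subgroup $R$. Then $\Pi\le\Sym(\Gamma)\wr\Sym(l)$ in product action, for some $l\ge1$. Its socle is $\Sigma^l$ with $\Sigma\le\Sym(\Gamma)$ simple, and $R=R_1\times\dots\times R_l$ with each $R_i\le N_{\Sym(\Gamma)}(\Sigma)$ regular. Moreover, one of the following holds.
\begin{enumerate}
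\item $\Sigma$ is the alternating group on $\Gamma$.
\item $\Sigma=\PSL(d,q)$ acts on the points of a projective space. Each $R_i$ is a Singer subgroup of $\operatorname{PGL}(d,q)$, or else $(d,q)=(2,8)$ and $R_i\cong C_9$.
\item $\Sigma$ is $\PSL(2,11)$, $M_{11}$ or $M_{23}$, and $|\Gamma|$ is $11$, $11$ or $23$, respectively.
\end{enumerate}
\end{lemma}

\begin{lemma}[P\'alfy~{\cite[Corollary~1 and \S2]{Pa}}]\label{palfy}
Subgroups of DCI-groups are DCI-groups. A DCI-group of odd order is abelian and has elementary abelian Sylow subgroups.
\end{lemma}

\begin{lemma}[Lazard; see {\cite[Chapter~10]{Kh}}]\label{lazard}
Let $J$ be an associative ring of $p$-power order with $J^N=0$ for some $N<p$. Then the logarithm is injective on $1+J$ and maps each subgroup of $1+J$ onto an additive subgroup of $J$.
\end{lemma}

Fix an odd prime $p$, and let $\mu$ be the group of $(p-1)$-th roots of unity in the $p$-adic integers. An abelian $p$-group on which $\mu$ acts is the direct sum of its eigenspaces. The eigenspace on which each $t\in\mu$ acts as $t^w$ has \emph{weight} $w$, and weights are read modulo $p-1$.

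\begin{lemma}\label{coprime}
Let $\mu$ act on a $p$-group $Q$.
\begin{enumerate}
\item If $Q\rtimes\mu$ acts on a set and $Q$ is transitive, then $\mu$ has a fixed point.
\item Suppose that each $t\in\mu$ acts as the $t^w$-th power map on some invariant section of $Q$ of order $p$. Then it acts in the same way on some nontrivial invariant cyclic subgroup of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Glauberman's lemma~\cite[Lemma~3.24]{Is}. For (ii), take a minimal invariant subgroup that maps onto the section. Its Frattini quotient is a direct sum of invariant subgroups of order $p$. By minimality there is only one summand, so the subgroup is cyclic.
\end{proof}

A map $\phi$ between abelian $p$-groups has \emph{degree} at most $d$ if $\Delta_{u_0}\cdots\Delta_{u_d}\phi=0$ for all $u_0,\dots,u_d$. It suffices to check this on generators, and every map has finite degree. If $d<p-1$, polarization gives a unique expansion $\phi=\sum_{i=0}^d\phi_i$, where the \emph{component} $\phi_i$ is the diagonal of a symmetric $i$-additive map. A composite of such maps of degrees $d,d'$ has degree at most $dd'$. When $dd'<p-1$, its components are obtained by formal substitution.

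We say that $\phi$ has weight $w$ if $\phi(tx)=t^w\phi(x)$ for all $t\in\mu$. Thus $\phi_i$ is the part of $\phi$ of weight $i$. We also write $\phi^{(t)}(x)=t^{-1}\phi(tx)$.

\begin{lemma}\label{triangular}
Let $\tau\colon H\to H'$ be a bijection between abelian groups of order $p^n$ such that $\langle H_L,\tau^{-1}H'_L\tau\rangle$ is a $p$-group. Then there are composition series $0=H_0<\dots<H_n=H$ and $0=H_0'<\dots<H_n'=H'$, and isomorphisms $\theta_j\colon H_j/H_{j-1}\to H'_j/H'_{j-1}$, such that
\begin{equation}\label{tri}
\tau_{[x]}(v)\in\theta_j(v+H_{j-1})\qquad(x\in H,\ v\in H_j,\ 1\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{blocks}(i), a central subgroup of order $p$ lies in both $H_L$ and $\tau^{-1}H'_L\tau$. This gives $H_1$, $H_1'$ and $\theta_1$. Now apply induction to the induced map $H/H_1\to H'/H_1'$.
\end{proof}

A permutation of $H$ is \emph{unitriangular} if it satisfies~\eqref{tri} with $H_j'=H_j$ and $\theta_j=\id$. For a fixed series these permutations form a $p$-group, which contains $H_L$ and is closed under the maps $g\mapsto g^{(t)}$.

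\section{Proof of Theorem~\ref{local}}\label{sec:local}

The proof has two parts. Lemmas~\ref{vertical}--\ref{degree} show that a local isomorphism has small degree along each line, modulo a subgroup that the relevant sets cannot detect. Lemma~\ref{freeze} then produces a map that is affine along the same lines, modulo the same subgroups.

In the first three lemmas, $n\ge3$, $p>n^{14}$, and $H$ is an abelian $p$-group of order at most $p^n$ with a fixed composition series $(H_j)$. We let $Q$ be a group of unitriangular permutations of $H$ that contains $H_L$ and is closed under $g\mapsto g^{(t)}$ for $t\in\mu$. A family $\calF$ of nonempty subsets of $H$ is \emph{reduced} for $Q$ if the following hold.
\begin{itemize}
\item[(R1)] $Q_0$ permutes $\calF$ and is transitive on the pairs $(S,s)$ with $s\in S\in\calF$.
\item[(R2)] $g(-S)=-g(S)$ for all $g\in Q_0$ and $S\in\calF$.
\item[(R3)] $\bigcup_{S\in\calF}S$ generates $H$, and $\bigcap_{S\in\calF}\rad(S)=0$.
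\end{itemize}
The first lemma is modeled on the classical fact that a linear Lie algebra with no element of rank one is of finite type; see~\cite{GQS}.

\begin{lemma}\label{vertical}
Suppose that $Q$ has a reduced family $\calF$. Let $g(x)=x+a(x)$ belong to $Q$, where $a$ takes values in $H_j$ and is constant on the cosets of $H_j$. Then $\deg a\le n^2-n$.
\end{lemma}

\begin{proof}
We may assume that $0\ne H_j\ne H$. Let $\xi\colon H\to\F_p$ be a nonzero homomorphism vanishing on $H_j$, and let $v\in H_j$ have order $p$. Call $(\xi,v)$ a \emph{wreath pair} if $s+v\in S$ whenever $s\in S\in\calF$ and $\xi(s)\ne0$. We first show that there is no wreath pair. Otherwise, choose one for which the subgroup
\[
C=\{c\in Q: cL_v=L_vc\text{ and }\xi\circ c-\xi\text{ is constant}\}\supseteq H_L
\]
is as large as possible. By (R3), some pair $(S,s)$ has $\xi(s)\ne0$, and so $s+v\in S$. If $C=Q$, then (R1) gives $s+v\in S$ for all pairs, contrary to (R3). Hence there is an element $h\in N_Q(C)\setminus C$, and we may take $h(0)=0$.

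Let $Z$ consist of the $z\in H_j$ such that $pz=0$ and $L_z$ centralizes $C$. Let $X$ consist of the homomorphisms $\eta\colon H/H_j\to\F_p$ such that $\eta\circ c-\eta$ is constant for every $c\in C$. For $z\in Z$, the element $hL_zh^{-1}$ centralizes $C$, so it is the translation $L_{h(z)}$. For $\eta\in X$, each $c\in C$ changes $\eta\circ h^{-1}$ by a constant, so $\eta\circ h^{-1}$ is additive and lies in $X$. Thus $h$ acts linearly and unipotently on $Z$ and on $X$. The pairs $(\xi_i,v_i)=(\xi\circ h^{-i},h^i(v))$ are wreath pairs, and they are given by polynomials in $i\in\F_p$ of degree less than $n$.

Suppose that $s\in S\in\calF$ and $\xi_i(s)\ne0$ for some $i$. Then this holds for at least $n$ values of $i$, and $S\cap(s+H_j)$ is invariant under the corresponding $v_i$. By interpolation, these span the same subspace as all the $v_i$. Hence any nonzero elements of $\langle\xi_i:i\in\F_p\rangle$ and $\langle v_i:i\in\F_p\rangle$ form a wreath pair. We can choose both to be fixed by $h$. The subgroup attached to this pair contains $C$ and $h$, a contradiction.

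Now let $s\in S\in\calF$ and put $F=S\cap(s+H_j)$. The map $g_{[x]}\in Q_0$ fixes each coset of $H_j$, so (R2) gives $g_{[x]}(-F)=-g_{[x]}(F)$. This says that $a(x+s)-2a(x)+a(x-s)\in\rad(F)$. Therefore
\begin{equation}\label{second}
\Delta_s^2a\text{ takes values in }\rad(S\cap(s+H_j))\qquad(s\in S\in\calF).
\end{equation}
We claim that a map $a$ on $H/H_j$ that satisfies~\eqref{second} and has values in a subgroup $Y\le H_j$ of order $p^e$ has degree less than $en$. For $e=0$ the map is zero. For $e>0$, choose $v\in Y$ of order $p$. Since there is no wreath pair, there are pairs $(S_i,s_i)$, fewer than $n$ in number, such that the $s_i$ generate $H/H_j$ and $v\notin\rad(S_i\cap(s_i+H_j))$. Each $\Delta_{s_i}^2a$ satisfies~\eqref{second} and has values in a proper subgroup of $Y$. By induction its degree is less than $(e-1)n$. Every product of $n$ of the operators $\Delta_{s_i}$ contains a square, so the claim follows. Finally, $|H_j|\le p^{n-1}$.
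\end{proof}

We say that $g\in Q\setminus\{1\}$ has \emph{level} $w\in\{0,\dots,p-2\}$ if $g^{(t)}=g^{t^{w-1}}$ for all $t\in\mu$. For example, translations have level $0$ and automorphisms of $H$ have level $1$. An element need not have a level.

\begin{lemma}\label{levels}
If $Q$ has a reduced family, then every level that occurs in $Q$ is at most $n^2$, and every element of level $0$ is a translation.
\end{lemma}

\begin{proof}
Let $Q^j$ be the kernel of $Q$ on $H/H_j$. Sending $g$ to the map $x\mapsto g(x)-x+H_{j-1}$ identifies $Q^j/Q^{j-1}$ with an additive group $N_j$ of maps $H\to H_j/H_{j-1}$. This group is invariant under translation of the argument and under $\mu$. Put $d_j=n^2-n+j$. We prove by induction on $j$ that the levels in $Q^j$ and the degrees in $N_j$ are at most $d_j$.

Let $g\in Q^j$ have level $w$. Suppose first that $g$ commutes with $L_v$ for all $v\in H_j$. Then $g=\id+a$ is as in Lemma~\ref{vertical}, and $g^i=\id+ia$. So $a$ has weight $w$, and hence $a=a_w$ and $w\le n^2-n$. If $w=0$, then $g$ is a translation.

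Otherwise, let $b$ be minimal such that $g(x+v)-g(x)-v\in H_b$ for all $x\in H$ and $v\in H_j$. Then $1\le b<j$. Define maps $H\times H_j\to H_b/H_{b-1}$ by
\[
\delta_i(x,v)=g^i(x+v)-g^i(x)-v+H_{b-1}.
\]
For fixed $v$, the map $\delta_i(\cdot,v)$ is the element of $N_b$ given by $g^{-i}L_{-v}g^iL_v$. Also $\delta_i(x,v+v')-\delta_i(x,v)=\delta_i(x+v,v')$. It follows that $\deg\delta_i\le d_b+1\le d_j$. As $\delta_i(0,0)=0$, its components have weights in $[1,d_j]$.

Let $\mathcal D$ be the span of the $\delta_i$, and put $(T\delta)(x,v)=\delta(g(x),v)$. Then $\delta_i=(1+T+\dots+T^{i-1})\delta_1$. Since $T$ is unipotent and $\delta_1\ne0$, the group $\mathcal D/(T-1)\mathcal D$ has order $p$, and in it $\delta_i=i\delta_1$. The definition of level gives $\delta_i(tx,tv)=t\,\delta_{it^{w-1}}(x,v)$. Hence $\mu$ acts on this quotient with weight $w$, and $1\le w\le d_j$.

Finally, suppose that some element of $N_j$ has degree greater than $d_j$. Taking differences gives one of degree exactly $d_j+1<p-1$, and its top component lies in $N_j$. By Lemma~\ref{coprime}(ii), some element of $Q^j$ has level $d_j+1$, a contradiction.
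\end{proof}

\begin{lemma}\label{degree}
If every level that occurs in $Q$ is at most $n^2$, then every element of $Q$ has degree at most $n^3$.
\end{lemma}

\begin{proof}
We use induction on $|Q|$ and may assume that $Q\ne H_L$. The hypothesis holds for the proper normal subgroup $H_L\Phi(Q)$. By Lemma~\ref{coprime}(ii), it also holds for the group induced on $H/H_1$. For $g\in Q$ we have
\[
\Delta_ug=(gL_ug^{-1}-\id)\circ g,
\]
where $gL_ug^{-1}\in H_L\Phi(Q)$ and the map in parentheses factors through $H/H_1$. So every element of $Q$ has degree at most $N=n^6+1$. Note that $nN^2<p-1$. We now improve this bound.

Taking the linear component is a homomorphism on $Q_0$, and it is unchanged by $g\mapsto g^{(t)}$. Let $Q_+$ be its kernel. By Lemma~\ref{coprime}(i), each coset of $Q_+$ in $Q_0$ contains a map of weight $1$, and this map is additive. Thus the linear component of an element of $Q_0$ lies in $Q_0$.

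Let $\mathcal P$ be the additive group of maps generated by $Q$, and put $h^*\phi=\phi\circ h$ for $\phi\in\mathcal P$. For $h\in Q_+$, the operator $h^*-1$ kills constants and raises the degree of the lowest component. So any product of $N$ such operators vanishes. Put
\[
\lambda(h)=(\log h^*)(\id)=\sum_{i=1}^{N}\frac{(-1)^{i-1}}{i}(h^*-1)^i(\id)\in\mathcal P.
\]
By Lemma~\ref{lazard}, the operators $\log h^*$ with $h\in Q_+$ form an additive group. It is spanned by eigenvectors of $\mu$, and these come from elements $h$ that have a level $w$. For such an $h$ we have $\lambda(h)^{(t)}=\lambda(h^{(t)})=t^{w-1}\lambda(h)$, so $\lambda(h)$ has weight $w\le n^2$. Consequently
\begin{equation}\label{logbound}
\deg\lambda(h)\le n^2\qquad\text{for all }h\in Q_+.
\end{equation}

Fix $g\in Q$ and $u\in H$. For $s\in\Z$, write
\[
k_s(x)=g^{-1}(g(x)+su)=a_s+\sigma_s(h_s(x)),
\]
with $a_s\in H$, $\sigma_s\in Q_0\cap\Aut(H)$ and $h_s\in Q_+$. The components of $k_s$ are polynomials in $s$ of degree at most $N$. Since $\sigma_s^{-1}=\sum_{i<n}(1-\sigma_s)^i$, those of $h_s$ have degree at most $nN$ in $s$. Also $h_0=\id$. We use a dot for the coefficient of $s$.

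Each term in a component of $(h_s^*-1)^i(\id)$ of degree at most $N$ involves at least $i$ and fewer than $N$ nonlinear components of $h_s$. Hence $\lambda(h_s)$ is a polynomial in $s$ of degree at most $nN^2<p$, and its coefficient of $s$ is $\dot h$. By interpolation and~\eqref{logbound}, $\deg\dot h\le n^2$. So $\dot k=\dot a+\dot\sigma+\dot h$ has degree at most $n^2$.

Let $D_x$ be the linear component of $g_{[x]}$. Comparing coefficients of $s$ in $g_{[x]}(k_s(x)-x)=su$ gives $\dot k(x)=D_x^{-1}u$. Thus $x\mapsto D_x^{-1}$ has degree at most $n^2$. As $D_x$ is unitriangular, $D_x=\sum_{i<n}(1-D_x^{-1})^i$ has degree at most $(n-1)n^2$ in $x$. Euler's identity $D_x(x)=\sum_iig_i(x)$ now gives $\deg g\le(n-1)n^2+1\le n^3$.
\end{proof}

The proof of the next lemma adapts the approximation method of Derksen and Sidman~\cite{DS} for bounding Castelnuovo--Mumford regularity, with the weights of $\mu$ in place of degrees. A complex of the kind used below appears in~\cite{De}.

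\begin{lemma}\label{freeze}
Let $U$ and $V$ be abelian $p$-groups of order at most $p^n$. Let $k\ge2$, and suppose that $p>2+n(n+1)(nk+1)$. Let $c\colon U\to V$ have weight $1$, and let $V_u$ be the subgroup generated by the values of $\Delta_u^kc$. Then there is a map $\rho\colon U\to V$ such that
\[
\rho(x+u)-\rho(x)\in c(u)+V_u\qquad(x,u\in U).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=(\Z/p^n)[U]$, with basis elements $[u]$ and augmentation ideal $I$. Let $t\in\mu$ act by $[u]\mapsto[tu]$. The element
\[
\ell_u=\frac1{p-1}\sum_{t\in\mu}t^{-1}([tu]-1)
\]
has weight $1$, and it is the product of $[u]-1$ and a unit in $1+I$.

Given an abelian group $E$ of order $p^e\le p^n$, with trivial action of $\mu$, and subgroups $E_u\le E$ for $u\in U$, put
\[
N_i=\sum_{u\in U}\ell_u^i\Lambda\otimes E_u\subseteq\Lambda\otimes E,\qquad M=N_1/N_k.
\]
Let $M^\circ$ be the additive subgroup of $M$ generated by the elements $\ell_u\otimes\chi$ with $\chi\in E_u$. It has weight $1$, and $M=M^\circ+IM$. We shall prove that
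\begin{equation}\label{split}
M^\circ\cap IM=0.
\end{equation}

Assume~\eqref{split} for the moment. Take $E=\operatorname{Hom}(V,\Q/\Z)$, and let $E_u$ be the annihilator of $V_u$. Maps $\phi\colon U\to V$ correspond bijectively to homomorphisms $\Lambda\otimes E\to\Q/\Z$, by $[x]\otimes\chi\mapsto\chi(\phi(x))$. The homomorphism given by $c$ kills $N_k$ and sends $\ell_u\otimes\chi$ to $\chi(c(u))$. By~\eqref{split}, some homomorphism on $M$ agrees with it on $M^\circ$ and kills $IM$. Pull this back to $N_1$, extend it to $\Lambda\otimes E$, and let $\rho$ be the corresponding map. Since $[x]([u]-1)-\ell_u\in I\ell_u$, we get $\chi(\Delta_u\rho(x))=\chi(c(u))$ for all $\chi\in E_u$, as required.

To prove~\eqref{split}, consider finite $\Lambda$-modules $X$ with a compatible action of $\mu$. Say that $X$ has \emph{type} $b$ if, for every $i\ge0$, all weights of the homology group $\HH_i(U,X)$ lie in $[2,b+i]$ modulo $p-1$. The mod $p$ cohomology ring of $U$ is generated in degrees $1$ and $2$ by classes that are multiplied by $t$ under pullback along $u\mapsto tu$. So $\HH_i(U,\F_p)$ has weights in $[1,i]$ for $i\ge1$. Together with the long exact sequence, this gives two rules.
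\begin{itemize}
\item[(a)] An extension of two modules of type $b$ has type $b$. The kernel of a surjection between two modules of type $b$ has type $b+1$.
\item[(b)] If $I^dX=0$ and $X/IX$ has weights in $[2,b]$, then $X$ has weights in $[2,b+d-1]$, and hence has type $b+d-1$.
\end{itemize}
Put $b_e=2+e(n+1)(nk+1)$. We prove by induction on $e$, for all $U$ at once, that~\eqref{split} holds and that $IM$ has type $b_e$. This is clear if $M=0$, so assume that $M\ne0$.

Suppose first that $U$ is generated by elements $u_1,\dots,u_r$ with $E_{u_i}\ne0$. We may take $r\le n$. For $A\subseteq\{1,\dots,r\}$, let $M_A$ be the module constructed from $E/\sum_{i\in A}E_{u_i}$ and the images of the $E_u$. The natural map $IM_A\to IM_{A\cup\{i\}}$ is surjective. Its kernel lies in the image of $\Lambda\otimes E_{u_i}$, and so is killed by $\ell_{u_i}^k$. With the usual signs, these maps form a complex
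\[
0\to C^0\to C^1\to\dots\to C^r\to0,\qquad C^q=\bigoplus_{|A|=q}IM_A.
\]
For each $i$, this complex is a shifted mapping cone of a surjective chain map whose kernel is killed by $\ell_{u_i}^k$. Its cohomology is therefore killed by every $\ell_{u_i}^k$, and hence by $I^{nk}$.

Let $Z^q$ and $B^q$ be the cocycles and coboundaries. By induction, $C^q$ has type $b_{e-1}$ for $q\ge1$. Suppose that $q\ge1$ and that $Z^q$ has type $b\ge b_{e-1}$. Then $Z^q/B^q$ has type $b+nk-1$ by (b), so $B^q$ has type $b+nk$ by (a). If $q\ge2$, it follows that $Z^{q-1}=\ker(C^{q-1}\to B^q)$ has type $b+nk+1$. Starting from $Z^r=C^r$, we find that $B^1$ has type $b_{e-1}+n(nk+1)-1$. In the exact sequence
\[
\HH_1(U,B^1)\to Z^0/IZ^0\to IM/I^2M,
\]
the last term has weight $2$. Since $I^{nk}Z^0=0$, rule (b) shows that $Z^0$ has weights in $[2,b_e]$. Thus $IM=C^0$, which is an extension of $B^1$ by $Z^0$, has type $b_e$. By induction, an element of $M^\circ\cap IM$ maps to zero in $C^1$, so it lies in $Z^0$. It has weight $1$, whereas $b_e\le p-1$. It is therefore zero.

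In general, let $U'$ be generated by the $u$ with $E_u\ne0$, and use primes for the objects constructed from $U'$. The preceding case applies to $M'$. Since $\Lambda$ is free over $\Lambda'$, we have $M=\Lambda\otimes_{\Lambda'}M'$. Hence $M/IM=M'/I'M'$, which gives~\eqref{split}. If $\bar I$ denotes the augmentation ideal of $U/U'$, there is an exact sequence
\[
0\to\Lambda\otimes_{\Lambda'}I'M'\to IM\to\bar I\otimes(M'/I'M')\to0.
\]
The first term has type $b_e$ by Shapiro's lemma. The sequence
\[
\HH_{i+1}(U,\F_p)\to\HH_i(U,\bar I\otimes\F_p)\to\HH_i(U',\F_p)
\]
is exact, and its second map vanishes for $i=0$. So its middle term has weights in $[1,i+1]$. As $M'/I'M'$ has weight $1$, the module $\bar I\otimes(M'/I'M')$ has type $2$. Thus $IM$ has type $b_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Choose $H_j$, $H_j'$ and $\theta_j$ as in Lemma~\ref{triangular}. If $n\le1$, then $\tau$ is additive.

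Let $n=2$. If $S\setminus H_1$ is a union of cosets of $H_1$ for every $S\in\calS$, then $\tau_{[x]}(S)$ is determined by $\theta_1$ and $\theta_2$. Otherwise, there are $S\in\calS$ and $s\in S\setminus H_1$ such that $F=S\cap(s+H_1)$ has $\rad(F)=0$. We have $\tau_{[x]}(\pm F)=\tau_{[x]}(\pm s)\pm\theta_1(F-s)$ and $\tau_{[x]}(-F)=-\tau_{[x]}(F)$. Hence $\Delta_s^2\tau=0$. So $\Delta_s\tau$ is invariant under $s$ and under $H_1$, and $\tau$ is additive. In both cases we can take $\rho=\tau$.

Now let $n\ge3$. Add $H\setminus\{0\}$ to both families. By the rule $(gh)_{[x]}=g_{[h(x)]}h_{[x]}$, the unitriangular local isomorphisms from $\calS$ to itself form a $p$-group $P$. The local isomorphisms from $\calS$ to $\calS'$ that satisfy~\eqref{tri} form the coset $\tau P$. In particular, $P$ contains $H_L$ and $\tau^{-1}H_L\tau$, and $\tau^{-1}\tau_{[x]}\in P_0$. Both $P$ and $\tau P$ are closed under $g\mapsto g^{(t)}$, and for $g$ in either set we have
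\begin{equation}\label{same}
g^{(t)}(S)=g(S)\qquad\text{if }g(0)=0\text{ and }S\in\calS.
\end{equation}
The members of $\tau P_0$ that agree with $\tau$ on $\calS$ form a $\mu$-invariant coset of the kernel of $P_0$ on $\calS$. By Lemma~\ref{coprime}(i), we may therefore assume that $\tau$ has weight $1$.

Put $k=n^3+1$, and let $V_u$ be generated by the values of $\Delta_u^k\tau$. We claim that
\begin{equation}\label{contain}
\tau(u)+V_u\subseteq\tau(S_0)\qquad\text{whenever }u\in S_0\in\calS.
\end{equation}
Let $\calO$ be the $P_0$-orbit of the pair $(S_0,u)$, and put $S^\calO=\{s:(S,s)\in\calO\}$ for $S\in\calS$. For $g\in P_0$ we have $g(S^\calO)=g(S)^\calO$. Applying this also to $g^{(-1)}$ and using~\eqref{same}, we obtain $g(-S^\calO)=-g(S^\calO)$.

Let $U$ be generated by all the sets $S^\calO$, and let $V=\bigcap_S\rad(S^\calO)\le U$. The subgroup $U$ is a block of $P$ by Lemma~\ref{blocks}(ii). So is $V$, because $P$ permutes the sets $x+S^\calO$, and two points are congruent modulo $V$ exactly when they lie in the same such sets. Let $Q$ be the group induced on $U/V$ by the stabilizer of $U$ in $P$. It is unitriangular for the induced series, and the nonempty sets $S^\calO/V$ form a reduced family for it.

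The map $\tau$ induces a bijection $\bar\tau\colon U/V\to\tau(U)/\tau(V)$ of weight $1$. For $y\ne0$, the element $\bar\tau^{-1}L_y\bar\tau$ of $Q$ has level $0$, so it is a translation by Lemma~\ref{levels}. Thus $\bar\tau$ is additive. By Lemmas~\ref{levels} and~\ref{degree}, every $\tau_{[x]}\in\tau P_0$ induces a map $U/V\to\tau(U)/\tau(V)$ of degree at most $n^3$. Hence $V_u\subseteq\tau(V)$. Since $u+V\subseteq S_0$, this proves~\eqref{contain}.

Apply Lemma~\ref{freeze} with $c=\tau$. By~\eqref{contain}, the resulting map $\rho$ satisfies $\rho_{[x]}(S)\subseteq\tau(S)$ for all $x\in H$ and $S\in\calS$. The case $S=H\setminus\{0\}$ shows that $\rho$ is bijective, and so all these inclusions are equalities.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The lemmas of this section hold for all abelian groups of odd order. They replace the hypothesis on block systems in~\cite{Do18,WQYG}. For a regular abelian group $R$ and a point $x$, the \emph{inversion} $\iota_{R,x}$ is the permutation $r(x)\mapsto r^{-1}(x)$, where $r\in R$.

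\begin{lemma}\label{affine}
Let $\Pi$ be a primitive group of odd degree with abelian socle $V$. Let $R\le\Pi$ be regular and abelian, and suppose that $\iota=\iota_{R,x}$ normalizes $\Pi$. Then $[\Pi,\iota]\le V$ and $R=V$.
\end{lemma}

\begin{proof}
The involution $\iota$ normalizes $V$ and fixes only the point $x$, so it acts on $V$ as $-1$. It therefore centralizes the stabilizer of $x$, and $[\Pi,\iota]\le V$. Hence $R=[R,\iota]\le V$.
\end{proof}

The next lemma has counterparts for cyclic groups, due to Muzychuk~\cite{Mu99}, and for groups with a chain of block systems with prime steps, due to Dobson~\cite{Do14}.

\begin{lemma}\label{solvable}
Let $K$ be a $2$-closed group of odd degree with regular abelian subgroups $R$ and $T$. Then $\langle R,g^{-1}Tg\rangle$ is solvable for some $g\in K$.
\end{lemma}

\begin{proof}
An inversion of a regular abelian subgroup of $K$ maps each orbit of $K$ on pairs to its transpose. So all these inversions normalize $K$, preserve its block systems, and lie in one coset of $K$. Let $\widehat K$ be the group that they generate with $K$.

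Take a maximal chain of block systems $\mathcal B_0\prec\mathcal B_1\prec\cdots$, and let $N_j$ be the kernel of $K$ on $\mathcal B_j$. For $B\in\mathcal B_j$, let $\Pi_B$ be the primitive group induced by the stabilizer of $B$ on the members of $\mathcal B_{j-1}$ inside $B$. Let $\Pi_B^*$ be its socle if the socle is abelian. Otherwise, let $\Pi_B^*$ be the kernel of its action on the simple factors of the socle. For $x\in B$ we have
\begin{equation}\label{iota}
[\Pi_B,\iota_{R,x}]\le\Pi_B^*.
\end{equation}
In the first case this is Lemma~\ref{affine}. In the second, $\iota_{R,x}$ normalizes each $R_i$ of Lemma~\ref{li}, and hence the unique simple factor that $R_i$ does not centralize. Let $N_j^*$ consist of the elements of $N_j$ that induce an element of $\Pi^*_B$ for every $B\in\mathcal B_j$. Refine the series formed by the $N_j$ and $N_j^*$ to a chief series of $\widehat K$.

Let $M/M_0$ be a nonabelian factor of this series, and let $S$ be one of its simple direct factors. We claim that there is a conjugacy class $\mathcal Y$ of subgroups of $S$ with the following properties. It is invariant under $\Aut(S)$ and independent of $R$, its members have solvable normalizers in $S$, and $N_R(S)$ normalizes one of them. We use the following observation. If normal subgroups of $M$ intersect inside $M_0$, then the image of one of them in $M/M_0$ does not contain $S$. This follows by taking their iterated commutator, since $S$ is perfect.

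Suppose that $N_j^*\le M_0<M\le N_j$. For some $B\in\mathcal B_j$, the kernel of $M\to\Pi_B/\Pi_B^*$ maps into the product of the simple factors other than $S$. By~\eqref{iota}, $\iota_{R,x}$ centralizes $S$ for $x\in B$. Since it inverts $R$ and $|R|$ is odd, $N_R(S)$ centralizes $S$. We take $\mathcal Y$ to be the class of Sylow $2$-subgroups.

Suppose instead that $N_{j-1}\le M_0<M\le N_j^*$. Then Lemma~\ref{li} applies to $\Pi_B$. Each block and each coordinate give a homomorphism $\pi\colon N_j^*\to N_{\Sym(\Gamma)}(\Sigma)$, and the kernels intersect in $N_{j-1}$. Choose $\pi$ so that the image of $M\cap\ker\pi$ does not contain $S$. The groups $\pi(M)$ and $\pi(M_0)$ are normalized by $\Sigma$, and $\operatorname{Out}(\Sigma)$ is solvable. Hence $\pi(M)=\Sigma$ and $\pi(M_0)=1$. So $\pi$ identifies $S$ with $\Sigma$, and $R\cap N_j$ induces on $S$ one of the regular groups $R_i$. In each case of Lemma~\ref{li}, the group $N_{\Sym(\Gamma)}(\Sigma)$ has index at most $2$ in $\Aut(\Sigma)$. The abelian group of odd order induced by $N_R(S)$ therefore acts on $\Gamma$, and it equals $R_i$. We now choose $\mathcal Y$ according to the three cases of Lemma~\ref{li}.
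\begin{enumerate}
\item Write $\Gamma=\prod_p\Gamma_p$ with $|\Gamma_p|$ a power of $p$, and take the conjugates of $\prod_pY_p$, where $Y_p$ is a Sylow $p$-subgroup of $\Sym(\Gamma_p)$. One of them contains $R_i$. The normalizer in $\Sym(\Gamma)$ is $\prod_pN_{\Sym(\Gamma_p)}(Y_p)$. It is solvable and contains an odd permutation, so these conjugates form a single class in $\Sigma$.
\item Take the intersections of $\Sigma$ with the Singer subgroups. They form one class and have metacyclic normalizers. For $\PSL(2,8)$ they are the Sylow $3$-subgroups, and the $3$-group $R_i$ normalizes one of them.
\item Take the Sylow subgroups of prime order $|\Gamma|$.
\end{enumerate}
This proves the claim.

Choose a member of $\mathcal Y$ normalized by $N_R(S)$ for one factor $S$ in each $R$-orbit, and take its conjugates under $R$. Thus $R$ normalizes a product $Y$ of members of $\mathcal Y$, one in each simple factor. The same holds for every conjugate of $T$, and any two such products are conjugate in $M/M_0$.

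We now descend the chief series. Suppose that $\langle R,T\rangle$ is solvable modulo $M$. If $M/M_0$ is abelian, it is solvable modulo $M_0$. Otherwise, conjugate $T$ by an element of $M$ so that it normalizes $Y$. Since $N_{M/M_0}(Y)$ is solvable, $\langle R,T\rangle$ is again solvable modulo $M_0$.
\end{proof}

\begin{lemma}\label{faithful}
Let $G$ be abelian of odd order, and let $K\ge G_L$ be solvable and $2$-closed. Suppose that, for every block $B$, the kernel of $K$ on $G/B$ acts faithfully on $B$. Then every Sylow subgroup of $G$ is a block.
\end{lemma}

\begin{proof}
Let $B<B'$ be consecutive terms of a maximal chain of blocks, and assume inductively that the Sylow subgroups of $B$ are blocks. As $K$ is solvable, $B'/B$ is a $p$-group for some $p$. We must show that $B'_p$ is a block. Put $Z=B_{p'}$ and $V=B'_p/B_p$, and use bars for the action on $B'/B_p=V\times Z$. Let $N$ be the kernel of $K$ on $G/B$. By Lemma~\ref{schur}, the automorphisms $\iota=(-1,1)$ and $\iota'=(1,-1)$ of $G_p\times G_{p'}$ normalize $K$ and $N$.

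We first show that $\bar N$ is faithful on $\{0\}\times Z$. If $g\in N$ acts trivially there, then it acts on $B=B_p\times Z$ in the first coordinate only. So on $B$ it commutes with $\iota'$ and with the translations by $Z$. The commutators lie in $N$, so by hypothesis they are trivial on $G$. Hence $\bar g$ acts on each $\{y\}\times Z$ as a translation that commutes with $-1$. Thus $\bar g=1$.

As $\iota$ fixes $\{0\}\times Z$ pointwise, it centralizes $\bar N$. So does $V_L=[V_L,\iota]$. Let $N^*$ be the normal subgroup of $K$ generated by $N$ and the conjugates of the translations by $B'$. By Lemma~\ref{affine}, $N^*$ acts by translations modulo $B$ on each coset of $B'$. Hence $N^*/N$ is a $p$-group. The centralizer $C$ of $\bar N$ in $\bar N^*$ is then a central extension of a $p$-group, so it is nilpotent. Its Sylow $p$-subgroup contains $V_L$, and therefore has the cosets of $V$ as its orbits. This subgroup is normalized by $\bar K_0$. It follows that $K_0$ preserves $B'_p$.
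\end{proof}

For an element $u$ of an abelian group, let $u_p$ be its $p$-part. For a map $f$ between abelian groups with $f(0)=0$, define
\[
\partial f(u)=\sum_p\bigl(f(u_p)\bigr)_p.
\]
The map $\partial f$ acts on each Sylow coordinate separately. It need not be an isomorphism when $f$ is one, but it has the right effect on connection sets. The proof uses Clifford theory where~\cite{WQYG} uses the supports of Fourier coefficients.

\begin{lemma}\label{pointed}
Let $f\colon G\to G'$ be a bijection between abelian groups such that $f(0)=0$ and $\langle G_L,f^{-1}G'_Lf\rangle$ has odd order. Then $\partial f$ is bijective. If $f$ is an isomorphism from $\Cay(G,S)$ to $\Cay(G',S')$, then $\partial f(S)=S'$.
\end{lemma}

\begin{proof}
Put $R=G_L$ and $T=f^{-1}G_L'f$. The $2$-closure $K$ of $\langle R,T\rangle$ has odd order and is solvable. Let $x,y\in G_p$ be distinct. In a maximal chain of blocks, choose consecutive terms $B<B'$ with $x-y\in B'\setminus B$. Then $B'/B$ is a $p$-group and $f(x)-f(y)\in f(B')\setminus f(B)$. So $f(x)_p\ne f(y)_p$, and $\partial f$ is bijective.

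Put $\epsilon=f^{-1}\circ\partial f$. It suffices to prove that
\begin{equation}\label{eps}
E(0,\epsilon(u))=E(0,u)\qquad(u\in G)
\end{equation}
for every complex $G\times G$ matrix $E$ invariant under $R$ and $T$. We use induction on $|G|$. These matrices form the centralizer algebra of $K$, which is commutative. So we may assume that $E$ is the orthogonal projection onto an irreducible $K$-submodule $W$ of $\mathbb C^G$.

If $W$ is not faithful, the orbits of its kernel are the cosets of a block $B\ne0$. Then $E$, $f$ and $\epsilon$ descend to $G/B$, and~\eqref{eps} follows by induction. Assume that $W$ is faithful.

Suppose that, for every block $B$, the restriction of $W$ to the kernel $N$ of $K$ on $G/B$ is homogeneous. Its irreducible constituent is then faithful. This constituent occurs in $\mathbb C^B$, since restriction $W\to\mathbb C^B$ is nonzero. Thus $N$ is faithful on $B$. By Lemma~\ref{faithful}, each $G_{p'}$ is a block, so $f$ maps its cosets to those of $G'_{p'}$. Hence $f=\partial f$.

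We may therefore fix $B$ and $N$ such that $E=E_1+\dots+E_r$ with $r\ge2$, where the $E_i$ are the orthogonal projections onto the homogeneous components of $W$ under $N$. The group $K$ permutes the $E_i$ transitively. Put $J_i=\{x:E_i(x,x)\ne0\}$, so that $E_i$ is supported on $J_i\times J_i$.

Let $x,y\in J_i$. Take $g\in R$ with $g(x)=y$, and write $gE_ig^{-1}=E_{i'}$. Then $y\in J_i\cap J_{i'}$, so the irreducible $N$-modules belonging to $i$ and $i'$ both occur in $\mathbb C^{y+B}$. They have isomorphic restrictions to $R\cap N$, because $g$ centralizes this group. But $R\cap N$ is regular and abelian on $y+B$, so $\mathbb C^{y+B}$ is multiplicity-free under it. Hence $i=i'$. This shows that $J_i$ is an orbit of the stabilizer of $E_i$ in $R$. The same argument applies to $T$.

If $J_i=G$, then $E_i$ is invariant under $R$ and $T$, and hence under $K$, contrary to $r\ge2$. So, whenever $0\in J_i$, both $J_i$ and $f(J_i)$ are proper subgroups, and induction applies to the restrictions of $f$ and $E_i$ to $J_i$. As $\epsilon$ preserves $J_i$ and its complement, $E_i$ satisfies~\eqref{eps}. If $0\notin J_i$, both sides of~\eqref{eps} vanish for $E_i$. Summing over $i$ completes the proof.
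\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ be an isomorphism from $X=(\Cay(G,S_c))_c$ to $Y=(\Cay(G,S'_c))_c$. The $2$-closed group $\Aut(X)$ contains $R=G_L$ and $T=f^{-1}Rf$. Composing $f$ with an element of $\Aut(X)$ conjugates $T$ by that element. By Lemmas~\ref{solvable} and~\ref{hall}, we may assume that $R$ and $T$ lie in a solvable group with a Sylow basis $(P_p)$ such that $R_p,T_p\le P_p$ for all $p$. Then $\langle R,T\rangle$ has odd order.

By Lemma~\ref{hall} again, the stabilizer of some point $x$ meets every $P_p$ in a Sylow subgroup of that stabilizer. The $P_p$-orbit of $x$ has length $|G_p|$, so it is an orbit of both $R_p$ and $T_p$. Replace $f$ by $f_{[x]}$. Now $f(0)=0$, and $f$ restricts to a permutation $\tau_p$ of each $G_p$ for which $\langle(G_p)_L,\tau_p^{-1}(G_p)_L\tau_p\rangle$ is a $p$-group. In particular, $\partial f=\prod_p\tau_p$.

Fix $p$. For $S\subseteq G$ and $b\in G_{p'}$, call $S[b]=\{u\in G_p:b+u\in S\}$ a \emph{slice} of $S$. Let $\calS$ and $\calS'$ consist of all slices of the sets $mS_c$ and $mS'_c$, respectively, where $m$ is prime to $|G|$. For $x\in G_p$ we have $\partial(f_{[x]})=(\tau_p)_{[x]}\times\alpha_x$ for some map $\alpha_x$ on $G_{p'}$. By Lemmas~\ref{schur} and~\ref{pointed}, applied to $f_{[x]}$, the map $\alpha_x$ is a permutation and
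\[
(\tau_p)_{[x]}\bigl((mS_c)[b]\bigr)=(mS'_c)[\alpha_x(b)].
\]
An integer congruent to $t$ modulo $|G_p|$ and to $1$ modulo $|G_{p'}|$ multiplies every slice by $t$. Hence $\tau_p$ is a local isomorphism from $\calS$ to $\calS'$. Let $\rho_p$ be given by Theorem~\ref{local}.

Put $\rho=\prod_p\rho_p$ and let $x\in G$. We have $(\rho_p)_{[x_p]}=\tau_p\epsilon_p$, where $\epsilon_p\in\Sym(G_p)$ fixes every slice of every $S_c$ setwise. Acting on the $p$-coordinate of $G$, the map $\epsilon_p$ therefore preserves $S_c$. By Lemma~\ref{pointed},
\[
\rho_{[x]}(S_c)=\Bigl(\partial f\circ\prod_p\epsilon_p\Bigr)(S_c)=\partial f(S_c)=S_c'.
\]
So $\rho$ is a Sylow coordinate isomorphism from $X$ to $Y$.
\end{proof}

\section{Proofs of Theorems~\ref{dci} and~\ref{sharp}}\label{sec:dci}

To deduce Theorem~\ref{dci} from Theorem~\ref{main}, we need to pass from digraphs to colored digraphs on a Sylow subgroup, and we need a bound on its rank. The construction that gives the bound also proves Theorem~\ref{sharp}.

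\begin{lemma}\label{colors}
Let $H=C_p^n$ be a DCI-group, where $p$ is odd and $n\le\max\{2,p^{1/14}\}$. Then isomorphic colored Cayley digraphs on $H$ are isomorphic under an element of $\Aut(H)$.
\end{lemma}

\begin{proof}
By Sylow's theorem, we can choose the isomorphism $\tau$ so that $\tau(0)=0$ and $P=\langle H_L,\tau^{-1}H_L\tau\rangle$ is a $p$-group. By Lemma~\ref{schur}, $\tau$ is a local isomorphism for the multiples of the connection sets. If $n\le2$, the proof of Theorem~\ref{local} shows that either $\tau$ is additive, or the images of these sets are determined by $\theta_1$ and $\theta_2$. In the latter case, take any linear map that induces $\theta_1$ and $\theta_2$.

Let $n\ge3$. Suppose that no $\alpha\in\Aut(H)$ maps every $P_0$-orbit $O$ onto $\tau(O)$. Let $S$ be a union of nonzero $P_0$-orbits, each included independently with probability $1/2$. Then $\tau$ maps $\Cay(H,S)$ onto $\Cay(H,\tau(S))$.

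For a given $\alpha$, there are distinct nonzero orbits $O,O'$ and an element $u\in O$ with $\alpha(u)\in\tau(O')$. By Lemma~\ref{schur}, the sets $tO$ and $tO'$ with $t\in\F_p^\times$ are orbits, and $\alpha(tu)\in\tau(tO')$. The $p-1$ orbits $tO$ are distinct, as $P$ is unitriangular. If $\alpha(S)=\tau(S)$, then for each $t$ the set $S$ contains both or neither of $tO$ and $tO'$. At least $(p-1)/2$ of these conditions are independent. So the probability that $\alpha(S)=\tau(S)$ for some $\alpha$ is at most $p^{n^2}2^{-(p-1)/2}<1$. This contradicts the DCI property.
\end{proof}

We next use connection sets of the shape introduced by Muzychuk~\cite{Mu03} and used by Somlai~\cite{So}. Let $u_1,\dots,u_k$ span a vector space $U$ over $\F_p$. Let $\pi\colon\F_p^k\to U$ send the standard basis vector $e_i$ to $u_i$, and put $V=\ker\pi$. In the rest of this section, a subscript $i$ on a vector in $\F_p^k$, or on a map into $\F_p^k$, denotes its $i$-th coordinate. Every linear map $B\colon U\to\F_p^k$ satisfies
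\begin{equation}\label{trace}
\sum_iB_i(u_i)=\tr(B\pi)=\tr(\pi B).
\end{equation}
For $\kappa\in\F_p^k$, let $X_\kappa$ be the colored Cayley digraph on $U\times V\cong C_p^k$ with connection sets
\[
\{(0,v)\}\quad(v\in V),\qquad\{(u_i,v):v\in V,\ v_i=\kappa_i\}\quad(1\le i\le k).
\]

\begin{lemma}\label{gadget}
The isomorphisms from $X_0$ to $X_\kappa$ that fix $0$ are the maps $(x,v)\mapsto(x,v+c(x))$, where $c\colon U\to V$ satisfies $c(0)=0$ and $\Delta_{u_i}c_i=\kappa_i$ for all $i$. If such a map $c$ is linear, then $\sum_i\kappa_i=0$.
\end{lemma}

\begin{proof}
An isomorphism commutes with the translations by $V$. The map that it induces on $U$ commutes with the translations by the $u_i$, so it is the identity. The first assertion follows. The second is~\eqref{trace} with $B=c$.
\end{proof}

\begin{lemma}\label{rank}
If $p>2^{140}$ and $C_p^n$ is a DCI-group, then $n\le p^{1/14}$.
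\end{lemma}

\begin{proof}
The binary expansion of $p$ gives a set $\mathcal C\subseteq\{0,\dots,p\}$ of size at most $2\log_2p+2$ that contains $0$, $1$ and $p$, and in which each member greater than $1$ is a sum $a+b$ of smaller members. Fix one such sum for each member. In the projective plane over $\F_p$, take the line at infinity, the lines $y=0$ and $y=1$, the lines $x=a$ and $x=ay$ for $a\in\mathcal C$, and the line $x=a+by$ for each of the chosen sums. The number $k$ of these lines is at most $6\log_2p+9\le p^{1/14}$.

These lines and the points on them cannot be lifted to the plane over $\Z/p^2$ with all incidences preserved. This follows from von Staudt's construction of addition. In a lifting, we may assume that $(0,0)$, $(1,1)$ and the points at infinity of the two axes keep their coordinates. Two points that are distinct modulo $p$ lie on a unique line, and dually. So $(a,0)$ and $(a,1)$ keep their integer coordinates for $a=0,1$. If they do so for $a$ and $b$, then the lines $x=by$, $x=a+by$ and $x=a+b$ show in turn that they do so for $a+b$. Thus the origin lifts to both $(0,0)$ and $(p,0)$, which is absurd.

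Represent the lines by vectors $u_i\in U=\F_p^3$, and the points by linear forms $\xi_j$ on $U$. Choose integer lifts $\tilde u_i$ and $\tilde\xi_j$, and write $\tilde\xi_j(\tilde u_i)=pd_{ij}$ for incident pairs. We have shown that the linear system
\[
\xi_j(u_i')+\xi_j'(u_i)=-d_{ij}\qquad(i,j\text{ incident})
\]
has no solution $(u_i'),(\xi_j')$ over $\F_p$. So there are integers $a_{ij}$, zero for nonincident pairs, such that
\[
\sum_ja_{ij}\xi_j=0\ \text{ for all }i,\qquad\sum_ia_{ij}u_i=0\ \text{ for all }j,\qquad\sum_{i,j}a_{ij}d_{ij}\not\equiv0\pmod p.
\]
Let $\langle z\rangle\in\{0,\dots,p-1\}$ represent $z\in\F_p$, and put
\[
\psi_i(x)=\frac1p\sum_ja_{ij}\langle\xi_j(x)\rangle\bmod p,\qquad w_j=\frac1p\sum_ia_{ij}\tilde u_i\bmod p.
\]
Then $\Delta_{u_i}\psi_i=0$. The map $\pi\psi(x)=\sum_j\xi_j(x)w_j$ is linear, with trace $\sum a_{ij}d_{ij}\ne0$. Choose a linear map $B$ with $\pi B=\pi\psi$. Then $c=\psi-B$ takes values in $V$ and defines an isomorphism $X_0\to X_\kappa$, where $\kappa_i=-B_i(u_i)$. By~\eqref{trace}, $\sum_i\kappa_i\ne0$. Lemmas~\ref{gadget} and~\ref{colors} show that $C_p^k$ is not a DCI-group. Hence $n<k$ by Lemma~\ref{palfy}.
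\end{proof}

\begin{proof}[Proof of Theorem~\ref{dci}]
The condition is necessary by Lemma~\ref{palfy}. Suppose that it holds. Then the Sylow subgroups are elementary abelian, and by Lemma~\ref{rank} they satisfy the bound in Theorem~\ref{main}. So two isomorphic digraphs $\Cay(G,S)$ and $\Cay(G,S')$ are related by a Sylow coordinate isomorphism $\prod_p\rho_p$.

We replace the factors one at a time, as in~\cite[Lemma~4.1]{WQYG}. Write the isomorphism as $\rho_p\times\sigma$ with $\sigma\in\Sym(G_{p'})$. A map $\rho'\times\sigma$ is an isomorphism exactly when $\rho'$ maps $\Cay(G_p,S[b'-b])$ onto $\Cay(G_p,S'[\sigma(b')-\sigma(b)])$ for all $b,b'\in G_{p'}$. By Lemma~\ref{colors}, we can therefore replace $\rho_p$ by an automorphism of $G_p$. Doing this for every $p$ gives an automorphism of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $U=\F_p^2$ and $k=p+1$, and let $u_1,\dots,u_k$ span the distinct one-dimensional subspaces of $U$. Define $\psi\colon U\to\F_p^k$ by $\psi(tu_i)=te_i$. Then $\pi\psi=\id$. Choose a linear map $B$ with $\pi B=\id$, and put $c=\psi-B\colon U\to V$. The function
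\[
\kappa_i(x)=\Delta_{u_i}c_i(x)=\mathbf 1_{\F_pu_i}(x)-B_i(u_i)
\]
is invariant under translation by $u_i$. Each $x$ lies in $1$ or $p+1$ of the subspaces $\F_pu_i$. So~\eqref{trace} gives $\sum_i\kappa_i(x)=1-2=-1$ for all $x$.

Choose distinct primes $q_1,\dots,q_k\equiv1\pmod p$, and let $\omega_i\in\F_{q_i}^\times$ have order $p$. The additive group of the ring $A=\prod_i\F_{q_i}$ is cyclic of odd square-free order. For $l\in\F_p^k$, write $\omega^l=(\omega_i^{l_i})_i\in A$. For $\nu\in\F_p^k$, let $Z_\nu$ be the colored Cayley digraph on $A\times U\times V$ with connection sets
\begin{gather*}
\{(0,0,v)\}\quad(v\in V),\qquad\{(\omega^l,0,0):\textstyle\sum_il_i=0\},\\
\{(a,u_i,v):a_i=\omega_i^{v_i-\nu_i}\}\quad(1\le i\le k).
\end{gather*}
The map
\[
f(a,x,v)=\bigl(\omega^{\kappa(x)-\kappa(0)}a,\ x,\ v+c(x)\bigr)
\]
is an isomorphism from $Z_0$ to $Z_{\kappa(0)}$. It clearly preserves the colors of the first kind. It preserves the second kind because $\sum_i\kappa_i(x)$ is constant. For the third kind, recall that $\kappa_i(x+u_i)=\kappa_i(x)$. So, in the difference $(a,u_i,v)$ of two vertices lying over $x$ and $x+u_i$, the map $f$ multiplies $a_i$ by $\omega_i^{\kappa_i(x)-\kappa_i(0)}$ and adds $\kappa_i(x)$ to $v_i$.

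Suppose that there is an isomorphism $\alpha\times\rho$ with $\alpha\in\Sym(A)$ and $\rho\in\Sym(U\times V)$. We may assume that it fixes $0$. Then $\alpha(\omega^0)=\omega^l$ for some $l$ with $\sum_il_i=0$. Consider the arcs of the first kind, and the arcs of the third kind from the fiber over $0\in A$ to the fiber over $\omega^0$. They show that $\rho$ is an isomorphism from $X_0$ to $X_\nu$, where $\nu=l+\kappa(0)$. Let $c'\colon U\to V$ be the map given by Lemma~\ref{gadget}.

Since $\Delta_{u_i}c_i'=\nu_i$, we can write $c'_i=\nu_i\eta_i+\gamma_i(\xi_i)$. Here $\eta_i$ and $\xi_i$ are linear forms with $\eta_i(u_i)=1$ and $\xi_i(u_i)=0$, and $\gamma_i$ is a polynomial of degree less than $p$. The identity $\sum_ic_i'u_i=0$ involves only polynomials of degree less than $p$, so it holds for their linear parts. These parts define a linear map $c''\colon U\to V$ with $c''_i(u_i)=\nu_i$. Lemma~\ref{gadget} gives $\sum_i\nu_i=0$, whereas $\sum_i\nu_i=-1$. Hence there is no Sylow coordinate isomorphism from $Z_0$ to $Z_{\kappa(0)}$.
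\end{proof}

\section{Conclusion}

We have shown that an abelian group of odd order $\prod_pp^{n_p}$ admits Sylow reduction when every $n_p$ is at most $\max\{2,p^{1/14}\}$, and that it may fail to do so when some $n_p$ equals $p+1$. It follows that the Kov\'acs--Muzychuk conjecture holds for groups without small prime divisors. For these groups, the classification of DCI-groups is reduced to the elementary abelian case. Our argument does not cover groups of even order, and it leaves open the exact threshold for $n_p$ between $p^{1/14}$ and $p+1$.

\end{document}
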